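\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title{Skeins, Dehn Twists and the Pentagon Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Schrader and Zaslow introduced a skein-valued quantum dilogarithm, proved its pentagon relation on the closed torus, and used it to construct wavefunctions. We give a short proof of the pentagon relation which works on every oriented surface. If a link crosses a curve $n$ times in the same direction, then its conjugate by the dilogarithm of that curve is a polynomial of degree at most $n$, and the top coefficient is the Dehn twist of the link. The relation follows by comparing degrees, as in work of Garsia and Mellit. We also reprove the existence and uniqueness of wavefunctions, with a congruence in place of a diagonalization.
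\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

In the open Gromov--Witten theory of Ekholm and Shende \cite{ES}, holomorphic curves ending on a Lagrangian are counted in its HOMFLYPT skein module. Hu, Schrader and Zaslow \cite{HSZ} compute such counts by a skein version of cluster theory. Its basic ingredient is the \emph{Baxter operator} $Q_\x(t)$, a lift of the quantum dilogarithm attached to a simple closed curve $\x$. They prove that the \emph{pentagon relation}
\begin{equation}\label{eq:pentagon}
Q_\x(v)\,Q_\y(w)=Q_\y(w)\,Q_{\x+\y}(vw)\,Q_\x(v)
\end{equation}
holds when $\x$ and $\y$ meet once, positively, on the closed torus, and they conjecture it for all surfaces \cite[Theorem 6.8 and Conjecture 6.9]{HSZ}. They also prove that Baxter operators intertwine the face relations of cubic planar graphs, and that these relations determine a unique wavefunction \cite[Theorems 5.8 and 7.1]{HSZ}.

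Several proofs of \eqref{eq:pentagon} are known. The one in \cite{HSZ} uses the Morton--Samuelson presentation of the skein algebra of the torus \cite{MS}, checks $q$-binomial identities on generators, and then shows that the center is trivial. The torus case also follows from Zenkevich's identity in the elliptic Hall algebra \cite{Ze}, and a related identity appears in \cite{SS2}. The conjecture was proved independently by Hu \cite{Hu} and Nakamura \cite{Na}. Hu reduces it to an equation in a handlebody of genus two and applies the sliding lemma of \cite{HSZ}, which rests on a diagonalization due to Gilmer and Zhong \cite{GZ}. Nakamura uses a theory of relative recursion relations. Scharitzer \cite{Sc} extends the identity to $A_n$ quivers by mutations of graphs and the sliding lemma.

In this note we compute the commutator of the two Baxter operators directly. The key is Lemma~\ref{lem:many}: lowering $Q_\x(t)$ through a link, one strand at a time, produces a polynomial in $t$ whose top coefficient is a Dehn twist. Theorem~\ref{thm:pentagon} applies this lemma once to each curve and obtains \eqref{eq:pentagon} on every oriented surface. No presentation, basis, eigenvalue or uniqueness theorem is needed. The only input is Morton's formula for one strand \cite{Mo}, which is also an input of \cite{HSZ}. The whole argument is in Sections~\ref{sec:skeins} and~\ref{sec:pentagon}.

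The idea of bracketing a commutator in two ways and comparing degrees belongs to Garsia and Mellit \cite[Section 2]{GM}, who used it for operators on symmetric functions. Their operator $\nabla$ plays the part of our Dehn twist. They need two different arguments for the two degree bounds, one from Macdonald's Pieri rules and one from an expansion of the Macdonald operators. Our observation is that on a surface both bounds are the same elementary topological fact. Treating strands one at a time goes back to Morton's work on Murphy operators \cite{Mo}.

The last two sections treat the wavefunction. Theorem~\ref{thm:mutation}, on mutation of face relations, is proved by the computation of \cite{HSZ}, which we carry out for all the faces involved. Theorem~\ref{thm:wave}, on existence and uniqueness, follows the outline of \cite{HSZ}, but a congruence modulo $z=q^{1/2}-q^{-1/2}$ replaces the diagonalization of \cite{GZ}. We claim novelty only for proofs, not for the three theorems.

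\section{Skeins}\label{sec:skeins}

We fix conventions and then compute the effect of conjugating by a Baxter operator.

\subsection{The HOMFLYPT skein module}

Put $\{k\}=q^{k/2}-q^{-k/2}$ and $z=\{1\}$, and let $R$ be the ring $\bC[a^{\pm1},q^{\pm1/2}]$ with all $\{k\}$, $k\ge1$, inverted. The skein module $\Sk(M)$ of an oriented three-manifold is the $R$-span of isotopy classes of framed oriented links, modulo three local relations:
\[
L_+-L_-=zL_0,\qquad \text{positive curl}=a,\qquad \bigcirc=(a-a^{-1})/z.
\]
The same definition applies to tangles with fixed endpoints. For an oriented surface $\Sigma$, we make $\Sk(\Sigma)=\Sk(\Sigma\times I)$ an algebra by placing the first factor above the second. Curves on $\Sigma$ carry the surface framing.

Let $\x\subset\Sigma$ be an oriented simple closed curve with annular neighborhood $\bA$. The \emph{sign} of a strand crossing $\x$ is the sign of the crossing obtained by putting $\x$ on top, and $\omega(\x,l)$ is the sum of these signs along $l$. Let $\tau=\tau_\x$ be the Dehn twist, supported in $\bA$, which makes a strand of sign $+1$ travel once along $\x$ before continuing. Then $\tau^{-1}$ does the same to a strand of sign $-1$, and $\tau_{-\x}=\tau_\x$. If a simple closed curve $\y$ meets $\x$ once, positively, then $\x+\y$ denotes their oriented smoothing, which is $\tau_\x(\y)$.

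\subsection{Power sums and Baxter operators}

Let $h_n$ be the closure in the annulus of the symmetrizing idempotent of the Hecke algebra on $n$ strands. The \emph{power sums} are defined by $\sum_{m\ge1}P_mt^m/m=\log\sum_{n\ge0}h_nt^n$. In particular $P_m$ is a linear combination of closed $m$-braids. Write $P_{m\x}$ for $P_m$ placed along $\x$. The \emph{Baxter operator} is
\[
Q_\x(t)=\exp\Bigl(\sum_{m\ge1}\frac{(-1)^{m-1}t^m}{m\{m\}}P_{m\x}\Bigr)\in\Sk(\Sigma)[[t]].
\]
Its coefficient of $t^n$ is a linear combination of closed $n$-braids around $\x$.

We quote one fact.

\begin{theorem}[{Morton \cite[Theorem 4.2]{Mo}}]
Let $l$ be a radial arc of sign $\eps$ joining the two boundary circles of $\bA$. In the skein of $\bA\times I$ with the endpoints of $l$,
\begin{equation}\label{eq:morton}
P_{m\x}\,l-l\,P_{m\x}=\eps\{m\}\,\tau^{\eps m}(l)\qquad(m\ge1).
\end{equation}
\end{theorem}

Morton states one of the two signs. The other follows by rotating $\bA\times I$ through the angle $\pi$ about its core. This fixes $P_{m\x}$, reverses the direction in which $l$ crosses $\x$, and exchanges above with below.

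\subsection{Conjugation by a Baxter operator}

Write $\Ad_Q(L)=QLQ^{-1}$. The case of one strand, which also appears in \cite[Section 5.2]{HSZ}, is the exponential of \eqref{eq:morton}.

\begin{lemma}\label{lem:one}
For $l$ as above, $\Ad_{Q_\x(t)^\eps}(l)=l+t\,\tau^\eps(l)$.
\end{lemma}

\begin{proof}
The twist $\tau$ fixes $P_{m\x}$, so \eqref{eq:morton} remains true with any $\tau^k(l)$ in place of $l$. On the span of these arcs, $\ad\bigl(\eps\log Q_\x(t)\bigr)$ therefore acts as
\[
\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,t^m\tau^{\eps m}=\log(1+t\tau^\eps).
\]
Now exponentiate.
\end{proof}

\begin{lemma}\label{lem:many}
Let $L\subset\Sigma\times I$ be a link meeting $\x\times I$ transversely in $n$ points, all of the same sign $\eps$. Then $\Ad_{Q_\x(t)^\eps}(L)$ is a polynomial in $t$ of degree at most $n$, and its coefficient of $t^n$ is $\tau^\eps(L)$.
\end{lemma}

\begin{proof}
Perturb $L$ so that the $n$ points have distinct heights. After shrinking $\bA$ and straightening, $L\cap(\bA\times I)$ consists of horizontal radial arcs $l_1,\dots,l_n$ at these heights, with the surface framing. For $J\subset\{1,\dots,n\}$, let $L_J$ be obtained from $L$ by replacing $l_j$ with $\tau^\eps(l_j)$, at the same height, for each $j\in J$.

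Put $Q=Q_\x(t)^\eps$. In the product $QL$, the factor $Q$ lies in $\bA\times I$ above all the arcs. Lower it to the bottom. Between consecutive arcs this is an isotopy. To pass $l_j$, apply Lemma~\ref{lem:one}, in the form $Q\,l_j=(l_j+t\tau^\eps l_j)\,Q$, inside a thin horizontal slab of $\bA\times I$ which contains no other arc. After $n$ such steps we have
\[
Q\,L=\sum_{J\subset\{1,\dots,n\}}t^{|J|}\,L_J\,Q .
\]
Twisting all the arcs is the same as twisting $L$, so $L_{\{1,\dots,n\}}=\tau^\eps(L)$.
\end{proof}

\section{The Pentagon Relation}\label{sec:pentagon}

\begin{theorem}\label{thm:pentagon}
Let $\x$ and $\y$ be oriented simple closed curves on an oriented surface $\Sigma$ which meet transversely in one point, with $\omega(\x,\y)=1$. Then in $\Sk(\Sigma)[[v,w]]$,
\[
Q_\x(v)\,Q_\y(w)=Q_\y(w)\,Q_{\x+\y}(vw)\,Q_\x(v).
\]
\end{theorem}

\begin{proof}
We must show that
\[
T=Q_\y(w)^{-1}\,Q_\x(v)\,Q_\y(w)\,Q_\x(v)^{-1}
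\]
equals $Q_{\x+\y}(vw)$.

A closed $n$-braid around $\y$ meets $\x\times I$ in $n$ points of sign $+1$. Apply Lemma~\ref{lem:many} to each coefficient of $Q_\y(w)$. Since $\tau_\x$ carries $Q_\y$ to $Q_{\x+\y}$, we get
\[
Q_\x(v)\,Q_\y(w)\,Q_\x(v)^{-1}=Q_{\x+\y}(vw)+(\text{terms } v^mw^n\text{ with }m<n).
\]
Multiplying by $Q_\y(w)^{-1}=1+O(w)$ only adds terms with $m<n$. Hence
\begin{equation}\label{eq:first}
T=Q_{\x+\y}(vw)+(\text{terms } v^mw^n\text{ with }m<n).
\end{equation}

A closed $m$-braid around $\x$ meets $\y\times I$ in $m$ points of sign $-1$. By Lemma~\ref{lem:many} again, $Q_\y(w)^{-1}Q_\x(v)\,Q_\y(w)$ contains only terms $v^mw^n$ with $m\ge n$. Multiplication by $Q_\x(v)^{-1}$ preserves this property. So $T$ has no terms with $m<n$, and \eqref{eq:first} reads $T=Q_{\x+\y}(vw)$.
\end{proof}

\begin{remark}
Taking $\Sigma$ to be the torus gives \cite[Theorem 6.8]{HSZ}, and taking the punctured torus gives \cite[Conjecture 6.9]{HSZ}. The identity holds in a neighborhood of $\x\cup\y$, so framing lines do not affect it. As an identity of formal series, it passes to any completion in which the Baxter operators converge. Our order of factors is that of \cite[Proposition 6.5 and Conjecture 6.9]{HSZ}, and goes with $[P_\x,P_\y]=zP_{\x+\y}$. Theorem 6.8 there is printed with both products reversed, which is our identity for the opposite stacking convention.
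\end{remark}

\section{Skein Face Relations and Mutations}\label{sec:face}

Lemma~\ref{lem:one} also governs the face relations, which originate in \cite{SS1}. We use the formulation of \cite[Section 5]{HSZ}.

\subsection{Face relations}

Let $\Gamma\subset S^2$ be a cubic graph, and let $S_\Gamma\to S^2$ be the double cover branched at its vertices. Over each face lie an upper and a lower sheet, and these labels are exchanged on crossing an edge. Each face $f$ has a base point $\fb^f$, a distinguished edge, and a framing point $\fp^f$ between the two. The lifts $\fp^f_\pm\times I$ are \emph{framing lines}: pushing a strand across one of them multiplies it by $(-a)^{\pm1}$.

Join $\fb^f$ to the corners of $f$ by arcs in $f$ which all start out pointing away from the distinguished edge. The preimage of each arc is a path from $\fb^f_-$ on the lower sheet to $\fb^f_+$ on the upper sheet. The \emph{face relation} $A_{\Gamma,f}$ is the sum of these paths.

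As noted in \cite{HSZ}, the distinguished edge may be chosen freely. Moving it past a corner drags one path across both base points, which makes two curls, and across both framing lines. The total factor is $a^{\pm2}(-a)^{\mp2}=1$.

\subsection{Mutation}\label{sec:mutation}

Let $\Gamma'$ be obtained from $\Gamma$ by flipping an edge $e$ to an edge $e'$, and choose the distinguished edges different from $e$ and $e'$. Identify a small disk $U$ around $e$ with $\{\zeta\in\bC:|\zeta|\le2\}$, so that $e=[-1,1]$, $e'=[-i,i]$, and the adjacent edges leave $U$ diagonally. The preimage of $U$ in $S_\Gamma$ is an annulus $\bA$, whose core $\x$ is the loop over $e$.

Let $\rho$ be the homeomorphism, supported in $U$, which gives the unit disk a counterclockwise quarter turn. The maps $\rho^{\pm1}$ lift to homeomorphisms $\nu^\pm:S_{\Gamma'}\to S_\Gamma$ which are the identity outside $\bA$. The half twist $\rho^{-2}$ lifts to a Dehn twist about $\x$, and we orient $S_\Gamma$ so that this twist is $\tau$.

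For $d\in\{\pm1,\pm i\}$, let $c_d$ be the segment from $2d$ to $d$. The arcs of the face relations which enter $U$ may be taken to do so at the four points $2d$. Inside $U$ they are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & \Gamma & \Gamma'\\ \hline
d=\pm i & \rho(c_d)\ \text{ and }\ \rho^{-1}(c_d) & c_d\\
d=\pm 1 & c_d & \rho(c_d)\ \text{ and }\ \rho^{-1}(c_d)
\end{array}
\end{equation}
Each lifted arc crosses $\bA$ once. Since the sheets are exchanged at each of the four edges leaving $U$, the arcs with $d=\pm i$ cross in one direction and those with $d=\pm1$ in the other. Orient $\x$ so that the first kind have sign $+1$.

Write $Q_\x=Q_\x(1)$. The two \emph{mutations} are
\[
\mu^+=\Ad_{Q_\x}\circ\nu^+,\qquad \mu^-=\Ad_{Q_{-\x}^{-1}}\circ\nu^-,
\]
each taken in a completion in which its Baxter operator converges.

\begin{theorem}\label{thm:mutation}
For every face $f$, we have $\mu^\pm(A_{\Gamma',f})=A_{\Gamma,f}$.
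\end{theorem}

\begin{proof}
Paths which miss $\bA$ are fixed by $\mu^+$. For the others we use \eqref{eq:table}.

For $d=\pm i$, the contribution to $\nu^+(A_{\Gamma',f})$ is one path $l$ of sign $+1$, lying over $\rho(c_d)$. The contribution to $A_{\Gamma,f}$ is $l+\tau l$, which equals $\Ad_{Q_\x}(l)$ by Lemma~\ref{lem:one}.

For $d=\pm1$, the contribution to $A_{\Gamma,f}$ is one path $l$ of sign $-1$, lying over $c_d$. The contribution to $\nu^+(A_{\Gamma',f})$ is $l+\tau^{-1}l$, which equals $\Ad_{Q_\x^{-1}}(l)$ by the same lemma.

This proves the claim for $\mu^+$. For $\mu^-$, replace $\rho$, $\tau$ and $Q_\x$ by $\rho^{-1}$, $\tau^{-1}$ and $Q_{-\x}^{-1}$. Reversing $\x$ reverses all signs, so Lemma~\ref{lem:one} applies in the same way.
\end{proof}

\section{Skein-Valued Wavefunctions}\label{sec:wave}

We now solve the face relations in a handlebody.

\subsection{The wavefunction}

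Let $\cH_g$ be the standard handlebody, with meridians $b_1,\dots,b_g$ bounding disjoint disks $D_1,\dots,D_g$ which cut it into a ball. The \emph{degree} of a link is the sum of its algebraic intersection numbers with these disks. The completion $\widehat{\Sk}(\cH_g)$ consists of series which are finite in each degree and whose degrees are bounded below. We write $1$ for the empty link.

A \emph{seed} consists of a cubic graph $\Gamma$, an oriented identification of $S_\Gamma$ with $\partial\cH_g$, and a framing path from each $\fp^f$ to a vertex. In \cite{HSZ} the identification comes from a framed Lagrangian filling, of which nothing else will be used. Lift the framing paths to paths from $\fp^f_-$ to $\fp^f_+$, and let $\gamma$ be their sum. Multiplying each tangle $l$ by $(-a)^{-\omega(l,\gamma)}$ removes the framing lines. The face relations then act on $\widehat{\Sk}(\cH_g)$, with values in completed skein modules of tangles. A \emph{solution} is an element $\Psi$ with $A_{\Gamma,f}\Psi=0$ for all $f$. It is \emph{normalized} if $\Psi-1$ has only terms of positive degree.

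A mutation transports a seed by $\nu^\pm$, and it is \emph{admissible} if $\pm\x$ has positive degree. A \emph{change of framing} transports a seed by an orientation-preserving homeomorphism of $\cH_g$, which must preserve degree in order to act on the completion.

The \emph{necklace} graph is a cycle of $g+1$ bigons, called beads, joined by single edges. Its other faces are two large ones. In the necklace seed, the loop over each edge of a bead bounds a disk in $\cH_g$, and $g$ of the beads give the meridians $b_k$. The framing paths lie in their own faces, and those of the two large faces end at the same vertex.

\begin{theorem}\label{thm:wave}
Suppose that a seed is joined to the necklace seed by a sequence of admissible mutations, their inverses, and changes of framing. Then it has exactly one normalized solution $\Psi$, and every solution is an $R$-multiple of $\Psi$. Applying to $1$ the Baxter operators and homeomorphisms of any such sequence gives $\Psi$. In particular, the result does not depend on the sequence.
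\end{theorem}

\subsection{Meridians}

Suppose that a loop $\x$ encircles $k$ parallel strands, linking the $j$th with sign $\eps_j$. Unhook the strands in order, each by one crossing change. At the $j$th step, the skein relation contributes $\eps_jz$ times a smoothed diagram. In that diagram the $j$th strand makes a curl of sign $\eps_j$ and runs once around the strands which are still enclosed. (To see this, tilt the loop so that its end next to the strand runs against the strand.) Thus
\begin{equation}\label{eq:unhook}
z^{-1}(P_\x-\bigcirc)=\sum_{j=1}^k\eps_j\,a^{\eps_j}J_j,
\end{equation}
where each $J_j$ is a pure braid and $J_k$ is trivial. This is the computation of \cite[Theorem 2.2]{Mo}, with arbitrary orientations.

The filtration in the next proof comes from \cite{GZ,HSZ}. In its last step we use Przytycki's theorem \cite{Pr} that $\Sk(\cH_g)$ is a free $R$-module with a basis containing $1$. This serves only to pass from the fraction field of $R$ to $R$.

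\begin{lemma}\label{lem:meridian}
If $\Psi\in\widehat{\Sk}(\cH_g)$ satisfies $(P_{b_k}-\bigcirc)\Psi=0$ for all $k$, then $\Psi\in R\cdot1$.
\end{lemma}

\begin{proof}
Put $E=z^{-1}\sum_k(P_{b_k}-\bigcirc)$. This operator preserves degree, so we may assume that $\Psi$ is a finite sum. Let $F_N$ be the span of the links which meet $\bigcup D_k$ transversely in at most $N$ points. Then $E$ preserves $F_N$, and $F_0=R\cdot1$.

Let $L$ meet the disks in $n_+$ positive and $n_-$ negative points, with $N=n_++n_-\ge1$. We claim that $\chi(E)L\in F_{N-1}$ for some $\chi\in R[t]$ with $\chi(0)\ne0$.

Let $\Lambda=\bZ[a^{\pm1},z]\subset R$. Let $V\subset F_N/F_{N-1}$ be the $\Lambda$-span of the links obtained from $L$ by inserting, next to the disks, braids which respect the orientations. Smoothing a crossing of such a braid between parallel strands gives a braid with fewer crossings. Smoothing a crossing between antiparallel strands gives an element of $F_{N-1}$. This has two consequences. First, crossing changes act trivially on $V/zV$. Second, $V$ is finitely generated: crossing changes turn any braid into a descending braid, which depends only on its permutation, so induction on the number of crossings applies.

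By \eqref{eq:unhook}, $E$ preserves $V$. Since crossing changes undo any pure braid, $E$ acts on $V/zV$ as the scalar
\[
c=n_+a-n_-a^{-1}\neq0 .
\]
So $E$ acts on a finite generating set of $V$ by a matrix $c\,\mathrm{Id}+zB$ with entries in $\Lambda$. Its characteristic polynomial $\chi$ satisfies $\chi(E)V=0$ by the Cayley--Hamilton theorem. Moreover, $\chi(0)$ is congruent modulo $z$ to a power of $-c$, so it is nonzero. This proves the claim.

Multiplying such polynomials and inducting on $N$, we find $\chi\in R[t]$ with $\chi(0)\ne0$ and $\chi(E)\Psi\in R\cdot1$. Since $E\Psi=0$, this says that $\chi(0)\Psi\in R\cdot1$. Freeness gives $\Psi\in R\cdot1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We first show that the solutions for the necklace are the scalars. Choose the distinguished edges of the large faces off the beads. By \eqref{eq:table}, each face relation is then a sum of pairs $l+\tau_\x l$, where $\x$ is the loop over an edge of a bead and $l$ has sign $+1$. A bead has just one pair.

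For such an $\x$ we have $\omega(\x,\gamma)=1$. Indeed, by the sign rule of Section~\ref{sec:mutation}, the framing path of the bead contributes $1$, while those of the large faces either miss $\x$ or contribute opposite signs. After the framing lines are removed, each pair is therefore a unit multiple of
\begin{equation}\label{eq:pair}
l-a^{-1}\tau_\x l .
\end{equation}
As $\x$ bounds a disk in $\cH_g$, formula \eqref{eq:morton} with $m=1$ and formula \eqref{eq:unhook} with $k=1$ give
\[
z\,(\tau_\x l)\cdot1=(P_\x-\bigcirc)\,l\cdot 1=za\,l\cdot1 .
\]
Hence \eqref{eq:pair} annihilates $1$, and the scalars are solutions.

Conversely, close up the relation \eqref{eq:pair} of a bead with a reversed copy of $l$ placed above it. Up to framing, $l$ becomes an unknot and $\tau_\x l$ becomes $\x$. The closed relation still annihilates $1$, so it is a unit multiple of $P_\x-\bigcirc$. By Lemma~\ref{lem:meridian}, every solution is a scalar.

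Now consider an admissible mutation, and let $Q$ be $Q_\x$ or $Q_{-\x}^{-1}$ according to its sign. Theorem~\ref{thm:mutation} says that
\[
A_{\Gamma,f}\,Q=Q\,\nu^\pm(A_{\Gamma',f}).
\]
Both $Q$ and $Q^{-1}$ equal $1$ plus terms of positive degree. So $\Psi'\mapsto Q\Psi'$ is an $R$-linear bijection from the solutions for $\Gamma'$ to those for $\Gamma$, and it respects normalization. The same is clear for a change of framing. Any sequence starting at the necklace thus identifies $R\cdot1$ with the module of solutions and sends $1$ to its only normalized element.
\end{proof}

\end{document}
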